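\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem,latexsym}
\usepackage{fullpage}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\title{Courant-sharp eigenvalues of the equilateral torus and triangle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erard and Helffer proved that equality in Courant's nodal domain theorem occurs only for $\lambda_1,\lambda_2$ on the equilateral torus, and only for $\lambda_1,\lambda_2,\lambda_4$ on the equilateral triangle with Dirichlet boundary condition. We give a short proof of both results, which can be checked by hand. Two linear eigenvalue bounds replace the estimates of Weyl type and the accompanying tables. The two difficult eigenspaces of the triangle are handled by reading the signs of an eigenfunction on the medians and on the midlines, without determining its nodal set.
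\end{abstract}

\section{Introduction}

Let $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the eigenvalues of $-\Delta$ on a compact surface, repeated according to multiplicity, the Dirichlet condition being imposed on the boundary if there is one. For a real eigenfunction $u$, let $\mu(u)$ be the number of its nodal domains, the components of $\{u\neq0\}$. By Courant's theorem \cite{Cou}, $\mu(u)\le k$ when $u$ belongs to $\lambda_k$. The eigenvalue $\lambda_k$ is called \emph{Courant-sharp} if $\mu(u)=k$ for some such $u$. This is always the case for $k=1,2$, and it is impossible when $\lambda_{k-1}=\lambda_k$.

The following two theorems are due to B\'erard and Helffer \cite{BH}.

\begin{theorem}\label{T-torus}
On the equilateral torus, $\lambda_k$ is Courant-sharp if and only if $k\in\{1,2\}$.
\end{theorem}

\begin{theorem}\label{T-tri}
On the equilateral triangle, the Dirichlet eigenvalue $\lambda_k$ is Courant-sharp if and only if $k\in\{1,2,4\}$.
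\end{theorem}

The proofs in \cite{BH} start, as do those of Pleijel \cite{Pl} for the square and of L\'ena \cite{Len} for the square torus, from the Faber--Krahn inequality and a lower bound for the counting function. This leaves $63$ eigenvalues of the torus and $40$ eigenvalues of the triangle to be tabulated. Two double eigenvalues of the triangle, $\lambda_5$ and $\lambda_7$, survive the test. Most of \cite{BH} is spent on them: the critical zeros are located, with the help of numerical roots of polynomials, and followed through a bifurcation, and the nodal sets are then traced in each of six subtriangles.

We keep Pleijel's scheme and change two things. First, in a suitable normalization, we prove that $\lambda_k\le(k+1)/3$ for the torus and $\lambda_k\le2k+5$ for the triangle. These bounds leave $k\le5$ and $k\le13$ respectively. Second, for $\lambda_5$ and $\lambda_7$ we count the nodal domains directly. Each of them meets a median, and the zeros on the medians give $\mu(u)\le5$ and $\mu(u)\le8$ respectively. The midlines then show that two of the domains in this count are counted twice.

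Several ingredients are borrowed. The energy argument in the six subtriangles and the common zeros on the medians come from \cite{BH}, where lines parallel to a side are also used, as barriers; common zeros were first exploited by Stern \cite{St}. The quotients of the eigenfunctions by the first one are Koornwinder's Chebyshev polynomials of the second kind \cite{Ko}, that is, the characters of $SU(3)$. Such a division is used in nodal questions in \cite[\S3]{BH1} for the square, and in \cite[\S3]{BH2} for a second eigenfunction of the triangle. The parity argument goes back to Leydold \cite{Ley}, and the isoperimetric argument on the torus is L\'ena's. We reprove what we need of these. Apart from Courant's theorem, we quote only the plane isoperimetric inequality, Schwarz symmetrization with the Faber--Krahn inequality, and Lam\'e's description of the spectrum.

Section~\ref{S-GF} fixes the coordinates, and Section~\ref{S-torus} proves Theorem~\ref{T-torus}. Section~\ref{S-spec} describes the eigenfunctions of the triangle. In Section~\ref{S-Pl} we reduce Theorem~\ref{T-tri} to $\lambda_5$ and $\lambda_7$, which are treated together in Section~\ref{S-57}.

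\section{The geometric framework}\label{S-GF}

Take three unit vectors $e_1,e_2,e_3\in\R^2$ with sum $0$, and describe a point $x$ by the coordinates $\theta_j=\langle x,e_j\rangle$. Then $\theta_1+\theta_2+\theta_3=0$ and $|x|^2=\frac23\sum\theta_j^2$. Since both theorems are invariant under scaling, we may take
$$
\T=\R^2/\{x \mid \theta_1,\theta_2,\theta_3\in2\pi\Z\},\qquad
\cT=\{x\mid\theta_1>\theta_2>\theta_3>\theta_1-2\pi\}.
$$
The shortest closed geodesics of $\T$ have length $4\pi/\sqrt3$, and the sides of $\cT$ have length $4\pi/3$. The areas are $|\cT|=4\pi^2/(3\sqrt3)$ and $|\T|=6\,|\cT|$. We put
$$
Q(m,n)=m^2+mn+n^2 .
$$
Let $j_{0,1}$ be the first positive zero of the Bessel function $J_0$. The only numerical fact we need is $j_{0,1}>2.4$, which gives
\begin{equation}\label{E-kappa}
\frac{\pi j_{0,1}^2}{|\cT|}=\frac{3\sqrt3\,j_{0,1}^2}{4\pi}>\frac{19}{8}\,.
\end{equation}

\section{The equilateral torus}\label{S-torus}

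\subsection{Preliminaries}

The functions $e^{i(m\theta_1-n\theta_3)}$, $(m,n)\in\Z^2$, form a complete orthogonal system on $\T$, with eigenvalues $Q(m,n)$. In particular $\lambda_1(\T)=0$ and $\lambda_2(\T)=\cdots=\lambda_7(\T)=1$.

\begin{lemma}\label{L-count-torus}
For every $k\ge1$, we have $\lambda_k(\T)\le(k+1)/3$.
\end{lemma}

\textbf{Proof}. Let $q\ge0$ be an integer and $p=\lfloor\sqrt q\rfloor$. We claim that the sector $\{m\ge1,\ n\ge0\}$ contains at least $q/2$ pairs with $Q\le q$. Since $Q=(m+n)^2-mn$, its $p(p+1)/2$ pairs with $m+n\le p$ qualify, and this suffices if $q\le p^2+p$. Otherwise the $p$ pairs with $m+n=p+1$ and $m,n\ge1$ also qualify, because they have $Q\le p^2+p+1$. The total is then $(p^2+3p)/2\ge q/2$.

The six images of the sector under the rotation $(m,n)\mapsto(-n,m+n)$, which preserves $Q$, partition $\Z^2\setminus\{0\}$. Hence $\lambda_{3q+1}(\T)\le q$. Now take $q=\lceil(k-1)/3\rceil$. \hfill$\square$\medskip

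The next lemma adapts \cite[\S2]{Len} to our torus; see also \cite[\S7]{HHM}.

\begin{lemma}\label{L-FK}
Let $u$ be an eigenfunction of $\T$ with eigenvalue $\lambda$. If $\Omega$ is a nodal domain of $u$ with $|\Omega|\le|\T|/3$, then $\lambda\,|\Omega|\ge\pi j_{0,1}^2$.
\end{lemma}

\textbf{Proof}. Let $D\subset\T$ be a smooth open set with $|D|\le|\T|/3$, and let $\ell$ be the length of $\partial D$. We check that $\ell^2\ge4\pi|D|$. If one component of $\partial D$ is not contractible, then so is a second one, since $\partial D$ is homologous to zero. In that case $\ell^2\ge64\pi^2/3>4\pi|\T|/3$. Otherwise each component of $\partial D$ bounds a closed disk, which lifts isometrically to the plane. These disks are nested or disjoint, so the complement of their union is connected. As this complement avoids $\partial D$, the disks cover $D$ or $\T\setminus D$, and their total area is at least $|D|$. Adding their plane isoperimetric inequalities gives $\ell^2\ge4\pi|D|$.

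This applies to $D=\Omega\cap\{|u|>t\}$ for almost every $t>0$. Schwarz symmetrization (see \cite[I.9]{BM}) therefore turns $|u|$, restricted to $\Omega$, into a function in $H^1_0$ of a plane disk of area $|\Omega|$, with Rayleigh quotient at most $\lambda$. The first eigenvalue of that disk is $\pi j_{0,1}^2/|\Omega|$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T-torus}}

Suppose that $\lambda_k(\T)$ is Courant-sharp, with $k\ge3$. One of the $k$ nodal domains has area at most $|\T|/k$. By \eqref{E-kappa} and the two lemmas,
$$
\frac{19\,k}{48}<\lambda_k(\T)\le\frac{k+1}{3}\,.
$$
Thus $3\le k\le5$. But then $\lambda_{k-1}(\T)=\lambda_k(\T)$, a contradiction. \hfill$\square$

\section{The equilateral triangle: eigenfunctions and symmetries}\label{S-spec}

\subsection{Eigenvalues and eigenfunctions}

Put $\xi_j=e^{i\theta_j}$, so that $\xi_1\xi_2\xi_3=1$. For integers $m,n\ge0$, define
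$$
E_{m,n}=\det\big(\xi_j^{\,m+n},\ \xi_j^{\,n},\ 1\big)_{j=1,2,3}\,.
$$
This determinant vanishes when $mn=0$. The following result goes back to Lam\'e; see \cite[Proposition~9]{Ber} or \cite{McC}.

\begin{proposition}\label{P-Lame}
The functions $E_{m,n}$, $m,n\ge1$, form a complete orthogonal system of Dirichlet eigenfunctions of $\cT$. The eigenvalue of $E_{m,n}$ is $Q(m,n)$.
\end{proposition}

The pairs with $m+n\ge7$ have $Q\ge\frac34(m+n)^2>36$. The first fifteen eigenvalues are therefore given by $m+n=2,\dots,6$:
\begin{equation}\label{E-list}
3;\quad 7,\,7;\quad 12,\,13,\,13;\quad 19,\,19,\,21,\,21;\quad 27,\,28,\,28,\,31,\,31 .
\end{equation}
By Vandermonde's formula,
$$
\Phi:=iE_{1,1}=8\sin\frac{\theta_1-\theta_2}{2}\,\sin\frac{\theta_2-\theta_3}{2}\,\sin\frac{\theta_1-\theta_3}{2}\,,
$$
which is positive in $\cT$. The nodal lines of $iE_{m,m}(x)=\Phi(mx)$ cut $\cT$ into $m^2$ equilateral triangles. The eigenvalues $\lambda_4=Q(2,2)$ and $\lambda_{11}=Q(3,3)$ are simple. Hence \emph{$\lambda_4$ is Courant-sharp and $\lambda_{11}$ is not}.

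We turn to $\lambda_5=Q(3,1)=13$ and $\lambda_7=Q(3,2)=19$. Set
$$
z=\xi_1+\xi_2+\xi_3 .
$$

\begin{lemma}\label{L-chi}
For $k\in\{5,7\}$, the real eigenfunctions of $\lambda_k(\cT)$ are the functions $\Phi\cdot\re\big(c\,\chi_k(z)\big)$, $c\in\C\setminus\{0\}$, where
$$
\chi_5(z)=z^2-\bar z\,,\qquad \chi_7(z)=z^2\bar z-\bar z^2-z\,.
$$
\end{lemma}

\textbf{Proof}. Multiplying the determinant by $z$ gives the sum of the three determinants obtained by raising the exponent of one column by $1$. Multiplying by $\bar z=\sum\xi_j^{-1}$ lowers an exponent instead. Adding the same integer to all three exponents has no effect. Thus, for $m,n\ge1$,
$$
zE_{m,n}=E_{m+1,n}+E_{m-1,n+1}+E_{m,n-1}\,,\qquad
\bar zE_{m,n}=E_{m,n+1}+E_{m+1,n-1}+E_{m-1,n}\,.
$$
We get $E_{2,1}=zE_{1,1}$ and $E_{1,2}=\bar zE_{1,1}$, and then
$$
E_{3,1}=zE_{2,1}-E_{1,2}=\chi_5(z)E_{1,1}\,,\qquad
E_{3,2}=\bar zE_{3,1}-E_{2,1}=\chi_7(z)E_{1,1}\,.
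$$
Exchanging $m$ with $n$ and $z$ with $\bar z$ gives $E_{1,3}$ and $E_{2,3}$. So the complex eigenspace is spanned by $\Phi\,\chi_k(z)$ and its conjugate. \hfill$\square$

\subsection{Symmetries, medians and midlines}\label{SS-sym}

Let $\omega=e^{2i\pi/3}$. The rotation $\rho$ and the reflection $\sigma$,
$$
\rho(\theta)=\big(\theta_2+\tfrac{2\pi}3,\ \theta_3+\tfrac{2\pi}3,\ \theta_1-\tfrac{4\pi}3\big),\qquad
\sigma(\theta)=(-\theta_3,-\theta_2,-\theta_1),
$$
preserve $\cT$, and satisfy $z\circ\rho=\omega z$ and $z\circ\sigma=\bar z$. Note also that
\begin{equation}\label{E-equiv}
\chi_5(\omega z)=\omega^2\chi_5(z),\qquad \chi_7(\omega z)=\omega\,\chi_7(z),\qquad \chi_k(\bar z)=\overline{\chi_k(z)}\,.
\end{equation}

The median fixed by $\sigma$ consists of the points $(t,0,-t)$, $0\le t\le\pi$, where $z=1+2\cos t$. Call $L_j$ its image under $\rho^j$, for $j=0,1,2$. Then
\begin{equation}\label{E-median}
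L_j \text{ is parametrized by } z=\omega^jy,\quad -1\le y\le3 .
\end{equation}
The value $y=3$ gives a vertex, $y=0$ the centroid $G$, and $y=-1$ the midpoint $M_j$ of a side. The value $y=1$ gives the midpoint $F_j$ of the median (Figure~\ref{F-T}).

A \emph{midline} is a segment joining two of the points $M_j$. The midline through $F_0$ consists of the points $\big(\frac{\pi-\varphi}2,\varphi,\frac{-\pi-\varphi}2\big)$, $|\varphi|\le\frac\pi3$. There $\xi_1=-\xi_3$, so that $z=e^{i\varphi}$. Applying $\rho$, we see that
\begin{equation}\label{E-midline}
\text{the union of the three midlines is parametrized by } z=e^{i\varphi},\quad\varphi\in\R/2\pi\Z .
\end{equation}
The even multiples of $\pi/3$ give the points $F_j$, and the odd multiples give the points $M_j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw[thick] (0,0)--(4,0)--(2,3.464)--cycle;
\draw (0,0)--(3,1.732) (2,3.464)--(2,0) (4,0)--(1,1.732);
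\draw[dashed] (3,1.732)--(2,0)--(1,1.732)--cycle;
\foreach \p in {(3,1.732),(2,0),(1,1.732),(1.5,0.866),(2,1.732),(2.5,0.866),(2,1.155)}
  \fill \p circle (1.1pt);
\node[right] at (3,1.78) {$M_0$};
\node[below] at (2,0) {$M_1$};
\node[left] at (1,1.78) {$M_2$};
\node at (1.22,0.92) {$F_0$};
\node at (2.2,1.92) {$F_1$};
\node at (2.79,0.92) {$F_2$};
\node at (2.13,1.42) {$G$};
\node[below left] at (0,0) {$0$};
\end{tikzpicture}
\caption{The medians (solid) and the midlines (dashed)}\label{F-T}
\end{figure}

\section{Pleijel's reduction}\label{S-Pl}

\begin{lemma}\label{L-count-tri}
For every $k\ge1$, we have $\lambda_k(\cT)\le2k+5$.
\end{lemma}

\textbf{Proof}. List the pairs $m,n\ge1$ by increasing $s=m+n$ and, for equal $s$, by increasing $d=|m-n|$. It suffices to show that the $k$-th pair has $Q\le2k+5$, for then the first $k$ pairs all satisfy this bound.

For fixed $s$, the successive values of $d$ are $0,2,2,4,4,\dots$ or $1,1,3,3,\dots$. Hence $k=\frac12(s-1)(s-2)+r$ with $r\ge\max(d,1)$. Since $4Q=3s^2+d^2$,
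$$
4\,(2k+5-Q)=(s-6)^2+8r-8-d^2 .
$$
If $d\le1$, the right-hand side is at least $-1$; being a multiple of $4$, it is nonnegative. If $d\ge2$, it is at least $(s-6)^2-(d-4)^2+8$. This is positive, obviously for $d=2,3$, and because $s\ge d+2$ for $d\ge4$. \hfill$\square$

\begin{lemma}\label{L-red}
If $\lambda_k(\cT)$ is Courant-sharp, then $k\in\{1,2,4,5,7\}$.
\end{lemma}

\textbf{Proof}. The Faber--Krahn inequality states that the first Dirichlet eigenvalue of a bounded plane domain $\Omega$ is at least $\pi j_{0,1}^2/|\Omega|$. Apply it to a nodal domain of area at most $|\cT|/k$. With \eqref{E-kappa} and Lemma~\ref{L-count-tri}, this gives
$$
\frac{19\,k}8<\lambda_k(\cT)\le2k+5 ,
$$
so that $k\le13$. As $\lambda_{k-1}<\lambda_k$, the list \eqref{E-list} leaves $k\in\{1,2,4,5,7,9,11,12\}$. The first inequality fails for $\lambda_9=21$ and $\lambda_{12}=28$, and $\lambda_{11}$ has already been excluded. \hfill$\square$

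\section{The eigenvalues $\lambda_5(\cT)$ and $\lambda_7(\cT)$}\label{S-57}

Since $\lambda_1,\lambda_2,\lambda_4$ are Courant-sharp, Theorem~\ref{T-tri} follows from Lemma~\ref{L-red} and the next proposition.

\begin{proposition}\label{P-57}
Let $u$ be a real eigenfunction of $\lambda_k(\cT)$, with $k\in\{5,7\}$. If $u$ vanishes identically on a median, then $\mu(u)$ is even. Otherwise $\mu(u)\le3$ for $k=5$, and $\mu(u)\le6$ for $k=7$. In particular $\mu(u)\neq k$.
\end{proposition}

The proof occupies this section. Write $u=\Phi f$, with $f=\re\big(c\,\chi_k(z)\big)$. The nodal domains of $u$ are the components of $\{f\ne0\}$ in $\cT$. Their number does not change if we take components in the closed triangle $\overline\cT$, because a path in $\overline\cT\cap\{f\neq0\}$ can be pushed into $\cT\cap\{f\neq0\}$ by a homothety with center $G$ and ratio close to $1$. From now on, \emph{domain} means a component of $\overline\cT\cap\{f\ne0\}$.

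We call a zero $p\in\cT$ of $f$ \emph{regular} if $df(p)\neq0$. By the implicit function theorem, a regular zero lies in the closure of exactly two domains, one of each sign.

\subsection{The medians}

\begin{lemma}\label{L-meet}
Every domain meets a median.
\end{lemma}

\textbf{Proof}. Otherwise some nodal domain $\Omega$ of $u$ lies in one of the six right triangles cut out by the medians. This triangle and its mirror image in the adjacent side of $\cT$ form an equilateral triangle $\cT'$, similar to $\cT$ with ratio $1/\sqrt3$. The restriction of $u$ to $\Omega$ and its mirror image are two functions in $H^1_0(\cT')$, carried by disjoint sets, with Rayleigh quotient $\lambda_k(\cT)\le19$. By the min-max principle, $19\ge\lambda_2(\cT')=3\lambda_2(\cT)=21$, which is false. \hfill$\square$\medskip

By \eqref{E-equiv} and \eqref{E-median}, on $L_j$ we have $f=a_j\,\chi_k(y)$ for a real constant $a_j$, and
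$$
\chi_5(y)=y\,(y-1),\qquad
\chi_7(y)=y\,(y^2-y-1)=y\,(y-\tau)(y+\tau^{-1}),
$$
where $\tau=\frac{1+\sqrt5}2\in\,]1,2[$.

Suppose that some $a_j$ is zero. After a rotation, we may assume that $a_0=\re c=0$. Then $f\circ\sigma=-f$ by \eqref{E-equiv}. So $\sigma$ exchanges the positive and the negative domains, and $\mu(u)$ is even.

\textbf{We assume henceforth that $a_0a_1a_2\ne0$.} The zeros of $f$ on the medians are then given by the roots of $\chi_k(y)$. These roots are simple, and $y=1+2\cos t$ has nonzero derivative for $0<t<\pi$, so these zeros are regular. In particular, exactly two domains have $G$ in their closure; call them \emph{central}.

The zeros cut the medians into intervals. Those which end at $G$ lie in central domains. The others, which we call \emph{outer}, are the following subsets of $L_j$, for $j=0,1,2$:
$$
\begin{array}{ll}
I_j=\{1<y\le3\} &\text{if } k=5,\\[3pt]
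I_j=\{\tau<y\le3\}\ \text{ and }\ J_j=\{-1\le y<-\tau^{-1}\} &\text{if } k=7.
\end{array}
$$
By Lemma~\ref{L-meet}, a domain which is not central contains an outer interval. It therefore suffices to show that \emph{at least two outer intervals lie in central domains}. This gives $\mu(u)\le2+(3-2)=3$ for $k=5$, and $\mu(u)\le2+(6-2)=6$ for $k=7$.

\subsection{The midlines}

\textbf{The case $k=5$.} The points $M_j$ lie in central domains, since $\chi_5$ has no root in $[-1,0[$. By \eqref{E-midline}, on the midlines
$$
f=\re\big(c\,(e^{2i\varphi}-e^{-i\varphi})\big).
$$
This nonzero trigonometric polynomial of degree $2$ has at most four zeros, counted with multiplicity. Each midline contains one of the zeros $F_j$. Hence there are two midlines on which $F_j$ is the only zero and is simple.

On such a midline, $f$ has opposite signs on the two sides of $F_j$, and each side contains one of the points $M_l$. So the two sides lie in the two central domains. As $F_j$ is a regular zero, no other domain has $F_j$ in its closure. The interval $I_j$ ends at $F_j$, and therefore lies in a central domain. This gives the two required outer intervals.\medskip

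\textbf{The case $k=7$.} The points $F_j$ lie in central domains, since $\chi_7$ has no root in $]0,1]$, and $M_j\in J_j$. When $|z|=1$ we have $\chi_7(z)=-\bar z^2$, so that on the midlines
$$
f=-\re\big(c\,e^{-2i\varphi}\big).
$$
This function has four zeros, and none of them is one of the six points $F_j,M_j$. These six points cut the circle into six arcs of length $\pi/3$, so one of the closed arcs contains no zero. The opposite arc contains none either, since the function is $\pi$-periodic.

These two arcs are disjoint, and each joins a point $F_j$ to a point $M_l$. Hence two distinct points $M_l$ lie in central domains, and so do the two outer intervals $J_l$ which contain them.\medskip

This proves Proposition~\ref{P-57}, and with it Theorem~\ref{T-tri}. \hfill$\square$\medskip

\textbf{Remark}. The longer analysis in \cite{BH} yields more than Theorem~\ref{T-tri}: it describes the nodal sets in both eigenspaces, and shows that $\mu(u)\le4$ there. We do not recover this description, nor do we treat the two right triangles sketched at the end of \cite{BH}.

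\end{document}
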